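\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
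\newcommand{\bb}{\mathbf{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title[Cup products and the Calogero--Sutherland system]{Cup products on the moduli space of twisted Higgs bundles and the Calogero--Sutherland system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute cup products in the Morse decomposition of the moduli space of twisted $G$-Higgs bundles over a compact Riemann surface $X$, for every simple group $G$ of adjoint type. The critical sets on which the Higgs field is generically regular are products of symmetric powers of $X$. We prove that, on the part of the cohomology coming from these critical sets, the characteristic classes of the universal bundle act by the quantum Calogero--Sutherland Hamiltonians of the Langlands dual group. Multiplication by a coordinate adds a point to a divisor, differentiation removes one, and the two parameters of the system are the Chern classes of $TX$ and of the twisting line bundle. Such a formula was previously known for one cohomology class in rank $2$.
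\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hitchin \cite{Hit87}, the energy $f=\|\phi\|_{L^2}^2$ has been used to break the cohomology of the moduli space of Higgs bundles into pieces, one for each critical set. This decomposition is additive but not multiplicative. Cup product with a fixed class is a triangular matrix, and the entries off the diagonal record how the gradient flow joins one critical set to another.

In rank $2$, Wilkin \cite{Wil24} described the spaces of flow lines by secant varieties, with the aim of computing these entries in the Morse complex of Austin and Braam \cite{AB95}. Engleman \cite{Eng26} has carried out the computation for the generator of $H^2$. Between nonminimal critical sets, which are symmetric powers of the curve, its off-diagonal part is given by the correspondence $D\mapsto D+2p$. The purpose of this paper is to find the general law behind that formula, for all characteristic classes and all simple groups. It turns out to be a quantum integrable system attached to the Langlands dual group.

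Let $X$ be a compact Riemann surface of genus $g\geq2$, and let $M$ be either the canonical bundle $K$ or a line bundle of degree greater than $2g-2$. Let $G$ be a simple adjoint group with fundamental coweights $\omega_1,\ldots,\omega_r$, and let $\cM$ be the moduli space of semistable $G$-Higgs bundles twisted by $M$. The group $\T=\mathbb{C}^*$ acts by scaling the Higgs field, and $H^*_\T(pt)=\Q[\hbar]$. We call a critical set \emph{regular} if its Higgs fields are generically regular nilpotent. For $G=\PGL_n$ these are the critical sets of type $(1,\ldots,1)$, and for $n=2$ they are all of the nonminimal ones. They are indexed by a finite set $\Lambda_M$ of dominant coweights $\lambda=\sum m_i\omega_i$, and
\[
C_\lambda\cong S^{m_1}X\times\cdots\times S^{m_r}X .
\]
The union $\cW$ of their stable manifolds is closed in $\cM$. Taking closures of stable manifolds gives a canonical isomorphism (Proposition \ref{prop:basis})
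\[
\Theta:\bigoplus_{\lambda\in\Lambda_M}H^*(C_\lambda)[\hbar]\longrightarrow\I:=H^*_\T(\cM,\cM\setminus\cW),
\]
which we extend $H^*(X)$-linearly to classes on $C_\lambda\times X$. For each dominant coweight $\beta$ there is an embedding
\[
j_\beta:C_\lambda\times X\to C_{\lambda+\beta}\times X,\qquad(D,p)\mapsto(D+\beta p,p).
\]

A Weyl invariant polynomial $P$ on the Cartan subalgebra determines two objects. The first is a characteristic class $P(\E)$ of the universal bundle. The second is a Heckman--Opdam, or Calogero--Sutherland, operator $\sL_P$. It acts on Weyl invariant functions on the maximal torus of the dual group $\check G$, and it depends on a Planck constant $\eps$ and a coupling constant $\kappa$. The orbit sums $y_i=\sum_{\nu\in W\omega_i}e^\nu$ are coordinates on the quotient of this torus by the Weyl group, and in these coordinates
\begin{equation}\label{eqn:expansion}
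\sL_P=\sum_{\beta,\gamma}s^P_{\beta\gamma}(\eps,\kappa)\,y^\beta(\eps\partial_y)^\gamma,\qquad s^P_{\beta\gamma}\in\Q[\eps,\kappa].
\end{equation}
Here the dominant coweights $\beta,\gamma$ are used as multi-indices. Our main result identifies the two objects.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:main-intro}
Put $\eps=c_1(TX)$ and $\kappa=-c_1(M)-\hbar$. For every invariant polynomial $P$, every $\lambda\in\Lambda_M$ and every $a\in H^*(C_\lambda\times X)$,
\[
P(\E)\smallsmile\Theta(a)=\sum_{\beta,\gamma}s^P_{\beta\gamma}(\eps,\kappa)\,\Theta\big((j_\beta)_*\,j_\gamma^*\,a\big)\quad\text{in }\I\otimes H^*(X),
\]
where terms with $\lambda-\gamma$ not dominant are omitted.
\end{theorem}

Thus the cup product is obtained from $\sL_P$ by replacing $y_i$ with the operation of adding a point to the $i^{th}$ divisor, and $\eps\,\partial/\partial y_i$ with the operation of removing one. Setting $\hbar=0$ gives the formula in ordinary cohomology. If moreover $M=K$ then $\kappa=\eps$, and at this value the $\sL_P$ are the Casimir operators of $\check G$ acting on class functions. In particular, the Morse theory of Hitchin's original moduli space recovers the differential equations satisfied by the characters of the Langlands dual group.

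For $G=\PGL_n$ the operators $\sL_P$ are given by Sekiguchi's determinant \eqref{eqn:sekiguchi}. The simplest case is the following. Let $\Omega$ be the degree two class obtained by integrating $c_2(\E^*\otimes(\det\E)^{1/n})$ over $X$, and let $\pr:C_\lambda\times X\to C_\lambda$ be the projection.

\begin{corollary}[Corollary \ref{cor:chevalley}]\label{cor:chevalley-intro}
Let $G=\PGL_n$ and put $\omega_0=\omega_n=0$. For $a\in H^*(C_\lambda)$, the class $\Omega\smallsmile\Theta(a)-\Theta(\Omega|_{C_\lambda}\smallsmile a)$ is equal to
\[
\sum_{1\leq i\leq k<n}\ \sum_{l=1}^{\min(i,n-k)}\frac{k-i+2l}{1+\delta_{ik}}\;\Theta\big(\pr_*(j_{\omega_{i-l}+\omega_{k+l}})_*\,j_{\omega_i+\omega_k}^*\pr^*a\big).
\]
\end{corollary}

For $n=2$ there is one term, which is the operator of \cite[Thm.~A]{Eng26}. For $n=3$ there are three. They replace $(2p,0)$ by $(0,p)$, $(0,2p)$ by $(p,0)$ and $(p,p)$ by $(0,0)$, with coefficients $1$, $1$ and $3$.

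\begin{remark}
Take $G=\PGL_n$, a degree coprime to $n$, and $\hbar=0$. Since $f$ is perfect, $\I$ is then an ideal of $H^*(\cM)$, and the case of $\GL_n$ follows by tensoring with the cohomology of the Jacobian. For $M=K$ the K\"unneth components of the classes $P(\E)$ generate $H^*(\cM)$ \cite{Mar02}, so Theorem \ref{thm:main-intro} determines the product of any class with any element of this ideal. For $\deg M>2g-2$, the dimension count in \cite[Sec.~3.2]{BF26} shows that the ideal is all of the cohomology in the top $2(\deg M-2g+2)$ degrees. We do not compute the matrix entries that start at a critical set which is not regular, such as the minimum.
\end{remark}

The proof does not use transversality of the flow. We express the closure of each stable manifold through Hecke modifications of the Hitchin section, compute intersection numbers by localisation, and reduce the resulting identity to the defining relations of the trigonometric Cherednik algebra.

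Several ideas come from earlier work. Hausel and Hitchin \cite{HH22} obtained stable manifolds as Hecke transforms of the Hitchin section, and Gonz\'alez \cite{Gon25} extended this to other groups. The splitting $\Theta$ is that of Carrell and Goresky \cite{CG83}, and correspondences of the form $(j_\beta)_*j_\gamma^*$ on a single symmetric power were studied by Polishchuk \cite{Pol07}. That Hecke correspondences and Chern classes satisfy relations of Cherednik type is known from global Springer theory \cite{Yun11, OY16} and from Coulomb branches \cite{BFN18}; see also \cite{HMMS22}. The closest analogues of our theorem concern Hilbert schemes, of surfaces in \cite{Nak96, Leh99, CoG03} and of the curve $x^n=0$ in \cite{GSV}. What is new here is the identification of the Morse basis with the monomials in the $y_i$, and the resulting formula over a curve of any genus $g\geq 2$.

{\bf Organisation of the paper.} Section \ref{sec:background} describes the regular critical sets and recalls the operators $\sL_P$. The closures of the stable manifolds are studied in Section \ref{sec:closures}, and their intersection numbers in Section \ref{sec:numbers}. Section \ref{sec:cup} proves Theorem \ref{thm:main-intro} and makes it explicit for $\PGL_n$.

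\section{Background and notational conventions}\label{sec:background}

Cohomology has rational coefficients. Fix a maximal torus and a Borel subgroup $H\subset B\subset G$, with simple roots $\alpha_1,\ldots,\alpha_r$, highest root $\theta$ and Weyl group $W$. The cocharacter lattice $\Lambda$ of $H$ has basis $\omega_1,\ldots,\omega_r$. Put $\fh=\Lambda\otimes\Q$ and $\rho=\sum\omega_i$. We write $\lambda'\leq\lambda$ if $\lambda-\lambda'$ is a nonnegative integer combination of simple coroots. For dominant $\lambda=\sum m_i\omega_i$ put $|\lambda|=\sum m_i$ and $\lambda!=\prod m_i!$.

If $F$ is an $H$-bundle and $\alpha$ is a root, then $\alpha(F)$ denotes the associated line bundle. A line bundle $L$ and a cocharacter $\nu$ give an $H$-bundle $L^\nu$ with $\alpha(L^\nu)=L^{\alpha(\nu)}$. Define $\xi(F)\in\fh\otimes H^2$ by
\[
\alpha(\xi(F))=-c_1(\alpha(F)).
\]
For $P\in\Q[\fh]^W$, the characteristic class $P(E)$ is normalised to be $P(\xi(F))$ when $E$ is induced from $F$.

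Points of $\cM$ are represented by pairs $(E,\phi)$ with $\phi\in H^0(\ad E\otimes M)$, and we allow all topological types. The stable pairs without nontrivial automorphisms form a $\T$-invariant open subset $\cM^s$, which is a smooth quasiprojective fine moduli space \cite{Fal93, BR94, Sch08}. Let $\T$ act on the fibres of $M$ with weight one. The universal bundle $\E$ on $\cM^s\times X$ then has a unique linearisation for which the universal Higgs field is invariant, and $\kappa=-c_1^\T(M)$. The Hitchin map is
\[
h:\cM\to\cA=\bigoplus_{i=1}^rH^0(M^{d_i}),
\]
where the $d_i\geq2$ are the degrees of $W$.

\subsection{The regular critical sets and their stable manifolds}

For dominant $\lambda=\sum m_i\omega_i$ let $C_\lambda=\prod S^{m_i}X$, and write its points as $\Lambda$-valued divisors $D=\sum\omega_iD_i$. The $H$-bundle
\[
F_D=M^\rho\otimes\prod_i\cO(-D_i)^{\omega_i}
\]
has $(-\alpha_i)(F_D)\otimes M=\cO(D_i)$. The sum of the canonical sections of these line bundles is a Higgs field on the induced $G$-bundle. Call the resulting pair $x_D$; it is fixed by $\T$. A regular nilpotent element lies in only one Borel subalgebra, so the invariant parabolic reductions of $x_D$ are those induced from the Borel subgroup opposite to $B$. Hence $x_D$ is stable exactly when $\lambda$ belongs to the finite set
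\[
\Lambda_M=\Big\{\lambda\text{ dominant}\ \Big|\ (\deg M)\rho-\lambda\in\textstyle\sum_i\Q_{>0}\,\alpha_i^\vee\Big\}.
\]
If $\lambda\in\Lambda_M$ and $\lambda'\leq\lambda$ is dominant, then $\lambda'\in\Lambda_M$. For $\lambda\in\Lambda_M$ the stable manifolds for the downwards flow are
\[
W_D^+=\{z\in\cM\mid\lim_{t\to0}t\cdot z=x_D\},\qquad W_\lambda^+=\bigcup_{D\in C_\lambda}W_D^+ .
\]

Let $\fg=\bigoplus\fg_k$ be the grading by height. We call a $B$-reduction of $(E,\phi)$ \emph{adapted} if $\phi$ takes values in $(\fb\oplus\fg_{-1})\otimes M$ and its components $\phi_1,\ldots,\phi_r$ in $\fg_{-1}=\bigoplus\fg_{-\alpha_i}$ are all nonzero. Its \emph{divisor} is $D=\sum\omega_i\operatorname{div}(\phi_i)$, and its associated $H$-bundle is $F_D$. The Hitchin section consists of pairs $(E_0,\phi_a)$, $a\in\cA$, where $E_0$ is induced from $M^\rho$ and $\phi_a$ takes values in the Kostant slice. The standard $B$-reduction of $E_0$ is adapted, with divisor $0$.

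The next lemma is standard (compare \cite{HH22, Gon25}).

\begin{lemma}\label{lem:stable-manifolds}
Let $\lambda\in\Lambda_M$.
\begin{enumerate}
\item The map $D\mapsto x_D$ identifies $C_\lambda$ with a component of the fixed locus of $\cM^s$, and $W_\lambda^+\to C_\lambda$ is an affine bundle with fibres of dimension $\dim\cA$.
\item If $(E,\phi)$ has an adapted reduction with divisor $D\in C_\lambda$, then it lies in $W_D^+$. It has no other adapted reduction whose divisor has degree in $\Lambda_M$.
\item In the situation of (2), let $a=h(E,\phi)$. Away from the support of $D$ there is a unique isomorphism $(E,\phi)\cong(E_0,\phi_a)$ respecting the $B$-reductions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The automorphism group of $x_D$ is finite by stability. It is also unipotent, because the centraliser of a regular nilpotent element in an adjoint group is unipotent. So $x_D\in\cM^s$, and hence $W^+_D\subset\cM^s$. The weight $k$ part of the tangent space at $x_D$ has dimension $\chi(\fg_{k-1}\otimes M)-\chi(\fg_k)$, where the bundles are associated to $F_D$. For $k=0$ this is $|\lambda|$. The sum over $k\geq1$ is $\dim\fb\cdot\deg M+r(1-g)$, which equals $\dim\cA$ since $\sum d_i=\dim\fb$. Now apply \cite{BB73}.

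(2) Conjugation by $\rho(t)$ extends $t\mapsto(E,t\phi)$ to a family over $\mathbb{C}$ with central fibre $x_D$. Stability is open, so $(E,\phi)\in W_D^+$. Two reductions give two such families in $\cM^s$ which are identified over $\mathbb{C}^*$. Since $\cM^s$ is separated and fine, the identification extends over $0$. At a point of $X$ it has the form $\rho(t)u\rho(t)^{-1}$, where $u\in G$ compares frames of the two reductions. This has a limit only if $u\in B$, so the reductions agree.

(3) The group $B$ acts freely on $\fb\times\prod_i(\fg_{-\alpha_i}\setminus0)$, and the Kostant slice is a cross-section \cite{Kos63}.
\end{proof}

\subsection{The Calogero--Sutherland operators}\label{subsec:CS}

In this subsection $\eps$ and $\kappa$ are indeterminates, and polynomials have coefficients in $\Q[\eps,\kappa]$. The extended affine Weyl group $\widehat W=\Lambda\rtimes W$ acts on $\Q[\Lambda]$, with the translation $t_\nu$ acting as multiplication by $e^\nu$. It acts on $\fh$ by $t_\nu w(\xi)=w\xi+\eps\nu$. It is generated by $s_1,\ldots,s_r$, the reflection $s_0=t_{\theta^\vee}s_\theta$ in the affine root $\alpha_0=\eps-\theta$, and the elements $\tau$ of length zero. For $\eta\in\fh^*$, the Dunkl--Cherednik operator is
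\[
\sD_\eta=\eps\partial_\eta+\kappa\sum_{\alpha>0}\frac{\eta(\alpha^\vee)}{1-e^{-\alpha^\vee}}(1-s_\alpha)-\kappa\,\eta(\rho),\qquad\partial_\eta e^\nu=\eta(\nu)e^\nu .
\]
We use the following results of Cherednik, Heckman and Opdam (see \cite{Che05} and \cite[Secs.~2--3]{Opd00}). The $\sD_\eta$ commute, so $F(\sD)$ is defined for each polynomial $F$ on $\fh$. Together with $\widehat W$ they satisfy the relations of the trigonometric Cherednik algebra,
\begin{equation}\label{eqn:cherednik}
F(\sD)s_i=s_i(F\circ s_i)(\sD)-\kappa\,\frac{F-F\circ s_i}{\alpha_i}(\sD),\qquad F(\sD)\tau=\tau(F\circ\tau)(\sD),
\end{equation}
for $0\leq i\leq r$. If $P$ is $W$-invariant then $P(\sD)$ commutes with $W$, and $\sL_P$ is by definition its restriction to $\Q[\eps,\kappa][\Lambda]^W=\Q[\eps,\kappa][y_1,\ldots,y_r]$. Finally,
\begin{equation}\label{eqn:triangular}
\sL_P\,y^\lambda=P(\eps\lambda+\kappa\rho)\,y^\lambda+(\text{a combination of the $y^{\lambda'}$ with $\lambda'<\lambda$}).
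\end{equation}

\begin{lemma}\label{lem:expansion}
The operator $\sL_P$ has a unique finite expansion \eqref{eqn:expansion}, and $s^P_{\beta\gamma}=0$ unless $\beta\leq\gamma$.
\end{lemma}

\begin{proof}
Move the reflections in $P(\sD)$ to the right, where they act trivially, and change variables. This gives $\sL_P=\sum c_\gamma(\eps\partial_y)^\gamma$, where the $c_\gamma$ are polynomial in $\eps,\kappa$ and rational on the torus. Applying $\sL_P$ to $y^\gamma$ shows, by induction on $|\gamma|$, that each $c_\gamma$ is a polynomial in $y$. The sum of the terms with a given value of $\beta-\gamma$ is either zero or acts nontrivially on some monomial. So the last claim follows from \eqref{eqn:triangular}.
\end{proof}

Let $\ev$ denote evaluation at the identity of the torus, $\ev(e^\nu)=1$. It is invariant under $\widehat W$. Define operators on polynomials by
\begin{align}\label{eqn:Q}
\begin{split}
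Q_iF(\xi)&=\Big(1-\frac{\kappa}{\alpha_i(\xi)}\Big)F(\xi)+\Big(1+\frac{\kappa}{\alpha_i(\xi)}\Big)F(s_i\xi),\qquad Q_\tau F(\xi)=F(\tau\xi),\\
Q_WF(\xi)&=\sum_{w\in W}\prod_{\alpha>0}\Big(1-\frac{\kappa}{\alpha(w\xi)}\Big)F(w\xi).
\end{split}
\end{align}
A \emph{word} is a sequence $\bb=(i_1,\ldots,i_t,\tau)$ with $0\leq i_1,\ldots,i_t\leq r$ and $\tau$ of length zero. Put
\[
[\bb]=\tau(1+s_{i_t})\cdots(1+s_{i_1})\in\Q[\widehat W],\qquad Q_\bb=Q_WQ_{i_1}\cdots Q_{i_t}Q_\tau .
\]
Let $\Sigma_k$ be the union of the double cosets $Wt_\nu W$ over dominant $\nu\leq\omega_k$. It is closed downwards in the Bruhat order. Choose a reduced expression for each of its elements, and call the resulting words the \emph{$k$-words}. By triangularity the elements $[\bb]$, for $\bb$ a $k$-word, form a basis of the span of $\Sigma_k$. So we can write
\begin{equation}\label{eqn:yk}
\sum_{\nu\in W\omega_k}t_\nu=|W|\sum_{\bb}c_{k,\bb}\,[\bb]
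\end{equation}
with $c_{k,\bb}\in\Q$. Define $Y_k=\sum_\bb c_{k,\bb}\,Q_\bb$.

\begin{lemma}\label{lem:one-point}
The operator $Y_k$ takes polynomials to $W$-invariant polynomials. If $P$ is $W$-invariant, then
\[
(Y_{k_1}\cdots Y_{k_N}P)(\kappa\rho)=\ev\big(\sL_P(y_{k_1}\cdots y_{k_N})\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:cherednik} and the invariance of $\ev$,
\[
\ev\circ F(\sD)\circ(1+s_i)=\ev\circ(Q_iF)(\sD),\qquad\ev\circ F(\sD)\circ\tau=\ev\circ(Q_\tau F)(\sD).
\]
The operators $Q_i-1$ with $i\geq1$ define a right action of $W$ on polynomials, namely the module over the graded Hecke algebra induced from the trivial representation of $W$. Let $R$ be the action of $\sum_{w\in W}w$, and write $RF(\xi)=\sum_w R_w(\xi)F(w\xi)$. For each $i\geq1$ the image of $R$ lies in the image of $Q_i$, which consists of $s_i$-invariant polynomials. Hence $R_w(\xi)=R_1(w\xi)$. Only the longest element $w_0$ contributes to $R_{w_0}$, and so $R_{w_0}=\prod_{\alpha>0}(1+\kappa/\alpha)$. Therefore $R=Q_W$, which proves the first claim. We also obtain
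\[
\ev\circ F(\sD)\circ[\bb]\circ\sum_{w\in W}w=\ev\circ(Q_\bb F)(\sD).
\]
By \eqref{eqn:yk} this gives $\ev(\sL_P(y_ku))=\ev(\sL_{Y_kP}\,u)$ for every $W$-invariant $u$. Iterate, and use $\sL_P1=P(\kappa\rho)$.
\end{proof}

\section{Closures of the stable manifolds}\label{sec:closures}

For $\lambda\in\Lambda_M$, let $\Gamma_\lambda\subset\cM\times C_\lambda$ be the closure of the graph of $W_\lambda^+\to C_\lambda$. In this section we express its class in terms of iterated flag bundles.

\subsection{Hecke modifications}\label{subsec:hecke}

A \emph{modification} of a $G$-bundle $E$ at $p$ is a $G$-bundle $E'$ identified with $E$ away from $p$. There is a unique dominant $\nu$, called the \emph{type}, such that on the formal disc at $p$ the bundles $E$ and $E'$ are induced from $F$ and $F\otimes\cO(-p)^\nu$ for some $H$-reduction $F$ of $E$. A $B$-reduction of $E$ extends to $E'$. Its associated $H$-bundle is then tensored by $\cO(-p)^{\nu'}$, where $\nu'$ is a weight of the irreducible representation of $\check G$ with highest weight $\nu$ \cite[Thm.~3.2]{MV07}. In particular $\nu'\leq\nu$, and there are finitely many possibilities for $\nu'$.

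A \emph{flagged bundle} is a $G$-bundle with a $B$-reduction of its fibre at $p$. The flagged modifications of a given bundle form a copy of the affine flag variety. Through each of its points there is a projective line of type $i$ for each $0\leq i\leq r$, and the elements $\tau$ of length zero act on it. Suppose that a flagged bundle is induced from an $H$-bundle $F$, and put
\begin{equation}\label{eqn:action}
t_\nu w\cdot F=w(F)\otimes\cO(-p)^\nu .
\end{equation}
Then $\tau$ moves $F$ to $\tau\cdot F$, and the $H$-fixed points on the line of type $i$ are $F$ and $s_i\cdot F$. The tangent space to this line at $F$ is $(-\alpha_i)(F)_p$ if $i\geq1$, and $\theta(F)_p\otimes T_pX$ if $i=0$. In families its first Chern class is therefore $\alpha_i(\xi(F))$ in both cases, with $\eps=c_1(TX)$.

A Higgs field is \emph{compatible} with a flagged bundle if it is holomorphic at $p$ and its value lies in the Borel subalgebra of the flag, that is, if it lies in the corresponding Iwahori subalgebra tensored by $M$. Suppose that $\phi$ is compatible with one point on a line of type $i$. Then it lies in the parahoric subalgebra of the line. Reducing modulo the varying Iwahori subalgebra gives a section of the tangent bundle of the line tensored by $M_p$, whose zero scheme is the scheme of compatible points. In the same way, a holomorphic Higgs field gives a section of the tangent bundle of the flag variety $E_p/B$ tensored by $M_p$, which vanishes at the compatible flags. These are the correspondences of \cite{Yun11}.

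A \emph{gallery} of shape $\bb=(i_1,\ldots,i_t,\tau)$ at $p$ starts from a $G$-bundle, chooses a flag at $p$, moves along lines of types $i_1,\ldots,i_t$ in turn, applies $\tau$, and forgets the flag. If $\bb$ is a $k$-word then the result is a modification of type at most $\omega_k$. Indeed, by the Borel fixed point theorem every type that occurs is attained by an $H$-fixed gallery, and these are described by \eqref{eqn:action} and the elements of $\Sigma_k$.

\subsection{Galleries starting on the Hitchin section}

Fix $\mathbf{k}=(k_1,\ldots,k_N)$ with $\lambda=\sum_j\omega_{k_j}\in\Lambda_M$, and let
\[
\sigma:X^N\to C_\lambda,\qquad\sigma(p_1,\ldots,p_N)=\sum_j\omega_{k_j}p_j .
\]
This map is finite and flat. Let $\underline\bb=(\bb_1,\ldots,\bb_N)$, where $\bb_j$ is a $k_j$-word. Let $\cG_{\underline\bb}\to X^N$ parametrise a gallery of shape $\bb_1$ at $p_1$ starting from $E_0$, followed by a gallery of shape $\bb_2$ at $p_2$, and so on. The points $p_j$ may coincide. This space is a tower of bundles with fibres $G/B$ and $\mathbb{P}^1$.

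Let $\cZ_{\underline\bb}\subset\cA\times\cG_{\underline\bb}$ be the subscheme on which $\phi_a$ is compatible with every flagged bundle that appears. It is cut out one stage at a time by the sections described above. Alternating flat pullback with localised Euler classes \cite[Sec.~14.1]{Ful98} defines a $\T$-equivariant class $[\cZ_{\underline\bb}]^{vir}$ of dimension $\dim\cA+N$. Its image in $\cA\times\cG_{\underline\bb}$ is
\begin{equation}\label{eqn:euler}
\prod_{\text{stages}}e\big(T_{\text{stage}}\otimes M_{p_j}\big)\cap[\cA\times\cG_{\underline\bb}],
\end{equation}
where $T_{\text{stage}}$ is the relative tangent bundle and $p_j$ is the point at which the stage takes place. The last bundle in the sequence, with the Higgs field $\phi_a$, gives a family of Higgs bundles over $\cZ_{\underline\bb}$. Put $\cW_{\leq\lambda}=\bigcup_{\lambda'\leq\lambda}W^+_{\lambda'}$.

\begin{proposition}\label{prop:cycle}
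This family defines a proper map $\psi:\cZ_{\underline\bb}\to\cM^s\times X^N$ with image in $\cW_{\leq\lambda}\times X^N$. The set $\cW_{\leq\lambda}$ is closed in $\cM$ and proper over $\cA$. In the equivariant Borel--Moore homology of $\cW_{\leq\lambda}\times X^N$,
\begin{equation}\label{eqn:cycle}
\sigma^*[\Gamma_\lambda]=\sum_{\underline\bb}\Big(\prod_jc_{k_j,\bb_j}\Big)\psi_*[\cZ_{\underline\bb}]^{vir}.
\end{equation}
\end{proposition}

\begin{proof}
Take a point of $\cZ_{\underline\bb}$. The $B$-reduction of $E_0$ extends to the last bundle. It is adapted there, because it is adapted away from the $p_j$. By Section \ref{subsec:hecke} its divisor is $D=\sum\nu_jp_j$, where $\nu=(\nu_j)$ belongs to a fixed finite set and $\nu_j\leq\omega_{k_j}$. The degree of $D$ is dominant and at most $\lambda$, so by Lemma \ref{lem:stable-manifolds}(2) the pair lies in $W_D^+\subset\cW_{\leq\lambda}$. The map $\psi$ is proper because $\cZ_{\underline\bb}$ is proper over $\cA$.

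The image of $\psi$ is therefore covered by finitely many sets
\[
\cV_\nu=\Big\{(z,p)\ \Big|\ D=\textstyle\sum_j\nu_jp_j\text{ is dominant at every point and }z\in W_D^+\Big\}.
\]
Call $\nu$ dominant if every $\nu_j$ is. In that case $\cV_\nu$ is an affine bundle over $X^N$, so it is irreducible of dimension $\dim\cA+N$. Otherwise $\cV_\nu$ lies over the diagonals of $X^N$ and has smaller dimension. It follows that the right side of \eqref{eqn:cycle} equals $\sum n_\nu[\overline{\cV_\nu}]$, summed over dominant $\nu$, for some $n_\nu\in\Q$.

Let $U\subset\cA\times X^N$ be the set on which the $p_j$ are distinct and each $\phi_a(p_j)$ is regular semisimple. It is open and dense, since the $M^{d_i}$ have no base points. Over $U$, the centraliser of $\phi_a$ on the formal disc at $p_j$ is a maximal torus. For dominant $\nu$ with $\nu_j\leq\omega_{k_j}$, let $\cY_\nu\to U$ be the finite \'etale cover that chooses, for each $j$, a cocharacter of this torus in the class $W\nu_j$. Modifying $(E_0,\phi_a)$ by these cocharacters gives a map
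\[
\cY_\nu\longrightarrow\bigcup_{\nu'_j\leq\nu_j}\cV_{\nu'} .
\]
By Lemma \ref{lem:stable-manifolds}(2) and (3), a point of the image determines the modification from which it came. So these maps are injective even on the disjoint union of the $\cY_\nu$. For dimension reasons each component of $\cY_\nu$ has dense image in some $\cV_{\nu'}$ with $\nu'$ dominant and $\nu'_j\leq\nu_j$, and no two components have dense image in the same $\cV_{\nu'}$. By induction on $\nu$, those with $\nu'\neq\nu$ are already occupied. Hence $\cY_\nu$ is irreducible and maps birationally to $\overline{\cV_\nu}$. In particular $n_\nu$ can be computed over $U$.

Over $U$, the section on each flag variety has $|W|$ simple zeros and the section on each line has two. They are the fixed points of the centraliser. Thus $\cZ_{\underline\bb}$ is \'etale over $U$, and there its virtual class is its fundamental class. Once the first flag at $p_j$ is chosen, the remaining choices at $p_j$ correspond by \eqref{eqn:action} to the terms in the expansion of $[\bb_j]$. So by \eqref{eqn:yk} each of the $|W|$ first flags produces each cocharacter in the class $W\omega_{k_j}$ with total weight $|W|^{-1}$, and every other cocharacter with total weight zero. Hence $n_\nu=1$ for $\nu=(\omega_{k_j})$, and $n_\nu=0$ otherwise. For this $\nu$ we have $\cV_\nu=W_\lambda^+\times_{C_\lambda}X^N$, and its closure is the flat pullback of $\Gamma_\lambda$. This proves \eqref{eqn:cycle}.

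The same argument shows that the closure of $W_\lambda^+$ lies in the union of the images of the $\cZ_{\underline\bb}$. It is therefore proper over $\cA$ and contained in $\cW_{\leq\lambda}$. Applying this to all dominant $\lambda'\leq\lambda$ gives the remaining assertions.
\end{proof}

\subsection{The Morse basis}

By Proposition \ref{prop:cycle}, the set $\cW=\bigcup_{\lambda\in\Lambda_M}W_\lambda^+$ is closed in $\cM$, proper over $\cA$ and contained in $\cM^s$. Excision and Poincar\'e duality identify $\I$ with the equivariant Borel--Moore homology of $\cW$. Let
\[
G_\lambda\in\I\otimes H^*(C_\lambda)
\]
be the class of $\Gamma_\lambda$.

\begin{definition}
For $a\in H^*(C_\lambda)$, put $\Theta(a)=\int_{C_\lambda}G_\lambda\smallsmile a\in\I$.
\end{definition}

\begin{proposition}\label{prop:basis}
The map $\Theta:\bigoplus_{\lambda\in\Lambda_M}H^*(C_\lambda)[\hbar]\to\I$ is an isomorphism.
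\end{proposition}

\begin{proof}
Refine $\leq$ to a total order on $\Lambda_M$. This filters $\cW$ by closed subsets with successive differences $W_\lambda^+$. The class $\Theta(a)$ is supported on $\cW_{\leq\lambda}$, and its restriction to $W_\lambda^+$ is the pullback of $a\cap[C_\lambda]$. Pullback along an affine bundle is an isomorphism in Borel--Moore homology. Hence the long exact sequences of the filtration break into short exact sequences, which are split by $\Theta$.
\end{proof}

The same proof applies without the $\T$ action, and so $\I/\hbar\I=H^*(\cM,\cM\setminus\cW)$.

\section{Intersection numbers on the stable manifolds}\label{sec:numbers}

The equivariant Borel--Moore homology of $\cA$ is $\Q[\hbar]\cdot[\cA]$, so pushforward along the Hitchin map gives $h_*:\I\to\Q[\hbar]$. For $w\in\I$ and invariant polynomials $P_1,\ldots,P_s$, define
\[
\langle P_1,\ldots,P_s\mid w\rangle=h_*\big(P_1(\E)_1\cdots P_s(\E)_s\smallsmile w\big)\in H^*(X^s)[\hbar],
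\]
where $P_i(\E)_i$ is taken on the $i^{th}$ copy of $X$. We use the same notation when $w$ has coefficients in the cohomology of further copies of $X$.

\begin{lemma}\label{lem:separate}
If $\langle P_1,\ldots,P_s\mid w\rangle=0$ for all $s\geq0$ and all $P_1,\ldots,P_s$, then $w=0$.
\end{lemma}

\begin{proof}
The fixed locus of $\cW$ is $C=\bigsqcup C_\lambda$. Since $\I$ is free over $\Q[\hbar]$ we may invert $\hbar$, and by the localisation theorem $w$ is then the pushforward of some $v\in H^*(C)[\hbar^{\pm1}]$. For any class $u$ we have $h_*(u\smallsmile w)=e(\cA)\int_Cu\,v$, where $e(\cA)\neq0$ is the product of the weights of $\cA$. So it is enough to show that the $\Q[\hbar^{\pm1}]$-algebra $\mathcal{T}$ generated by the K\"unneth components of the classes $P(\E)|_{C\times X}$ is all of $H^*(C)[\hbar^{\pm1}]$.

On $C\times X$ we have $P(\E)=P(\xi)$ with $\xi=\kappa\rho+\sum_i[\mathcal{D}_i]\omega_i$, where the $\mathcal{D}_i$ are the universal divisors. The class $\xi/\hbar$ differs from $-\rho$ by a nilpotent element, and $\fh\to\fh/W$ is \'etale at $-\rho$. By the formal inverse function theorem, the coordinates of $\xi/\hbar$ are polynomials in the classes $P(\xi/\hbar)$. Hence $\mathcal{T}$ contains the K\"unneth components of each $[\mathcal{D}_i]$. Among these are the locally constant functions $m_i$, which separate the components of $C$. The remaining ones generate the cohomology of each component \cite{Mac62}.
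\end{proof}

\subsection{The ring of diagonals}

The intersection numbers that we need are polynomials in the classes of diagonals. The following ring reduces identities between such polynomials to the case in which all of the points coincide.

\begin{definition}
For a finite set $I$, let $\cR_I^0$ be the commutative $\Q$-algebra with generators $\kappa_x$ and $\Delta_{xx'}=\Delta_{x'x}$, for $x,x'\in I$, and relations
\[
\Delta_{xx'}(\kappa_x-\kappa_{x'})=0,\qquad\Delta_{xx'}(\Delta_{xx''}-\Delta_{x'x''})=0\qquad(x,x',x''\in I).
\]
Write $\eps_x=\Delta_{xx}$. Let $\cR_I$ be obtained from $\cR_I^0$ by inverting all elements $\kappa_x+\delta$, where $\delta$ is a $\Q$-linear combination of the generators $\Delta_{x'x''}$.
\end{definition}

There is a homomorphism $\cR_I\to H^*(X^I)[\hbar^{\pm1}]$ which sends $\kappa_x$ and $\eps_x$ to the classes $\kappa$ and $\eps$ on the factor $x$, and sends $\Delta_{xx'}$ to the class of the diagonal when $x\neq x'$. Each partition $\pi$ of $I$ into blocks $S$ also gives a homomorphism
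\[
\spe_\pi:\cR_I\to\Q(\eps_S,\kappa_S:S\in\pi).
\]
For $x\in S$ it sends $\kappa_x$ to $\kappa_S$, and it sends $\Delta_{xx'}$ to $\eps_S$ if $x'\in S$ and to $0$ otherwise. Finally, a map $I'\to I$ induces $\cR_{I'}\to\cR_I$. This is compatible with pullback along $X^I\to X^{I'}$ and with pullback of partitions.

\begin{lemma}\label{lem:diagonals}
An element of $\cR_I$ that is killed by every $\spe_\pi$ is zero.
\end{lemma}

\begin{proof}
After clearing denominators we may work in $\cR_I^0$. In a monomial divisible by $\Delta_{xx'}$, the relations allow us to replace $x$ by $x'$ in the other factors. For each partition $\pi$, let $\Delta_\pi$ be the product of the $\Delta_{xx'}$ over the edges of a spanning tree in each block. It does not depend on the trees. Every element can then be written as $\sum_\pi\Delta_\pi f_\pi$, where $f_\pi$ is a polynomial in $\eps_x,\kappa_x$ for one chosen $x$ in each block of $\pi$. We have $\spe_\pi(\Delta_{\pi'})=0$ unless $\pi'$ refines $\pi$. If $\pi$ is a finest partition with $f_\pi\neq0$, then the image of the element under $\spe_\pi$ is $f_\pi\prod_S\eps_S^{|S|-1}\neq0$.
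\end{proof}

\subsection{Localisation on the spaces of galleries}

Keep $\mathbf{k}$, $\lambda$ and $\sigma$ as in Section \ref{sec:closures}. Let $I=\{p_1,\ldots,p_N,q_1,\ldots,q_s\}$ label the factors of $X^N\times X^s$.

\begin{proposition}\label{prop:numbers}
The class $\langle P_1,\ldots,P_s\mid\sigma^*G_\lambda\rangle$ is the image of an element $\Phi\in\cR_I$ such that, for every partition $\pi$,
\begin{equation}\label{eqn:numbers}
\spe_\pi\Phi=\prod_{S\in\pi}\ev\Big(\prod_{q_i\in S}\sL_{P_i}\Big(\prod_{p_j\in S}y_{k_j}\Big)\Big)\Big|_{\eps=\eps_S,\ \kappa=\kappa_S}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eqn:cycle} and \eqref{eqn:euler} we must integrate, along the fibres of $\cG_{\underline\bb}\to X^N$, the product of the Euler classes in \eqref{eqn:euler} with the characteristic classes of the last bundle. We do this by Atiyah--Bott localisation, one stage at a time.

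The group $\T$ acts on $E_0$ through the regular cocharacter $\rho$. By induction on the stage, each fixed component is a copy of $X^N$, over which the current bundle is induced from an $H$-bundle $F=M^{w\rho}\otimes\prod_j\cO(-p_j)^{\nu_j}$. The restriction of $\xi(F)$ to the point labelled $x\in I$ is the image of
\[
\xi_x=\kappa_x\,w\rho+\sum_j\Delta_{xp_j}\nu_j\in\fh\otimes\cR_I .
\]
Call such a family $\xi=(\xi_x)_{x\in I}$ a \emph{state}. The initial state is $\xi^0_x=\kappa_x\rho$. By \eqref{eqn:action}, an element $t_\nu w$ used at $p_j$ acts on states by
\begin{equation}\label{eqn:states}
\xi_x\longmapsto w\xi_x+\Delta_{xp_j}\nu .
\end{equation}

On a line of type $i$ at $p_j$, the tangent weights at the two fixed points are $\pm\alpha_i(\xi_{p_j})$, where $\alpha_0=\eps_{p_j}-\theta$. The Euler class restricts to $\pm\alpha_i(\xi_{p_j})-\kappa_{p_j}$. On the flag variety at $p_j$, the tangent weights at the fixed point $w$ are $\alpha(w\xi_{p_j})$ for $\alpha>0$. All of these weights are invertible in $\cR_I$. Localisation at each stage is therefore given by the operators \eqref{eqn:Q}, now acting on functions of the state through \eqref{eqn:states}, with their coefficients evaluated at $(\xi_{p_j},\eps_{p_j},\kappa_{p_j})$. Let $Y^{(j)}$ be the resulting version of $Y_{k_j}$. Then the required class is the image of
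\[
\Phi=\big(Y^{(1)}\cdots Y^{(N)}\Psi\big)(\xi^0),\qquad\Psi(\xi)=\prod_iP_i(\xi_{q_i}).
\]

Now apply $\spe_\pi$. The component $\xi_x$ then depends only on the block $S$ containing $x$, and we call it $\xi_S$. The action \eqref{eqn:states} becomes the affine action of Section \ref{subsec:CS} on the block containing $p_j$, and it factors through $W$ on the other blocks. Consider a function $\prod_SF_S(\xi_S)$ in which each $F_S$ is a $W$-invariant polynomial. The operator $Y^{(j)}$ replaces $F_S$ by $Y_{k_j}F_S$ for the block containing $p_j$, and leaves the other factors unchanged. By Lemma \ref{lem:one-point} the result is again a function of this form. The function $\Psi$ has this form, with $F_S=\prod_{q_i\in S}P_i$, and so Lemma \ref{lem:one-point} gives \eqref{eqn:numbers}.
\end{proof}

\begin{remark}
For $s=0$ the proposition says that the Hitchin map has degree $\ev(y^\lambda)=\prod_i|W\omega_i|^{m_i}$ on $W_D^+$ for general $D\in C_\lambda$. For $\PGL_n$ this is the product $\prod_i\binom{n}{i}^{m_i}$ found by Hausel and Hitchin \cite{HH22}.
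\end{remark}

\section{The cup product formula}\label{sec:cup}

We can now prove the main result. By Lemma \ref{lem:expansion}, every coweight $\lambda-\gamma+\beta$ that occurs in it belongs to $\Lambda_M$.

\begin{theorem}\label{thm:main}
For $P\in\Q[\fh]^W$, $\lambda\in\Lambda_M$ and $a\in H^*(C_\lambda\times X)$,
\[
P(\E)\smallsmile\Theta(a)=\sum_{\beta,\gamma}s^P_{\beta\gamma}(\eps,\kappa)\,\Theta\big((j_\beta)_*\,j_\gamma^*\,a\big),
\]
where the sum is over the pairs for which $\lambda-\gamma$ is dominant.
\end{theorem}

\begin{proof}
It is enough to prove that
\begin{equation}\label{eqn:kernel}
P(\E)\smallsmile G_\lambda=\sum_{\beta,\gamma}s^P_{\beta\gamma}(\eps,\kappa)\,(j_\gamma)_*\,j_\beta^*\,G_{\lambda-\gamma+\beta}\quad\text{in }\I\otimes H^*(C_\lambda\times X).
\end{equation}
The theorem then follows by multiplying by $a$, integrating over $C_\lambda$ and using the projection formula for $j_\gamma$ and $j_\beta$.

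Choose $\mathbf{k}$ with $\sum\omega_{k_j}=\lambda$, and label the last factor of $C_\lambda\times X$ by $q_0$. The map $\sigma$ is a quotient by a finite group, so $\sigma^*$ is injective and we may check \eqref{eqn:kernel} on $X^N\times X$. For $J\subset\{1,\ldots,N\}$ put
\[
\gamma_J=\sum_{j\in J}\omega_{k_j},\qquad\Delta_J=\prod_{j\in J}\Delta_{q_0p_j},\qquad\sigma_J(p,q_0)=\Big(\sum_{j\notin J}\omega_{k_j}p_j,\ q_0\Big).
\]
For $u\in H^*(C_{\lambda-\gamma}\times X)$ we have
\begin{equation}\label{eqn:base-change}
\sigma^*(j_\gamma)_*u=\gamma!\sum_{J:\ \gamma_J=\gamma}\Delta_J\,\sigma_J^*u .
\end{equation}
To see this when $|\gamma|=1$, write $u$ as a pushforward from $X^{N-1}\times X$ and use the fact that $\sigma^*\sigma_*$ is the sum over the permutations preserving $\mathbf{k}$. The general case follows by iteration, and $\gamma!$ counts the orders in which the elements of $J$ can be chosen. Therefore \eqref{eqn:kernel} is equivalent to
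\begin{equation}\label{eqn:pulled-back}
P(\E)_{q_0}\smallsmile\sigma^*G_\lambda=\sum_{J,\beta}\gamma_J!\;s^P_{\beta\gamma_J}(\eps_{q_0},\kappa_{q_0})\,\Delta_J\;\sigma_J^*j_\beta^*G_{\lambda-\gamma_J+\beta}.
\end{equation}

By Lemma \ref{lem:separate} it suffices to check this after applying $\langle P_1,\ldots,P_s\mid\cdot\,\rangle$. Let $I=\{p_1,\ldots,p_N,q_0,\ldots,q_s\}$. The left side is then given by Proposition \ref{prop:numbers} for the polynomials $P,P_1,\ldots,P_s$. On the right side, $\sigma_J^*j_\beta^*G_{\lambda-\gamma_J+\beta}$ is obtained by pulling back to the product of copies of $X$ labelled by the $p_j$ with $j\notin J$ and by $|\beta|$ new points, and then setting the new points equal to $q_0$. So Proposition \ref{prop:numbers} applies to it too. Both sides are thus images of elements of $\cR_I$, and by Lemma \ref{lem:diagonals} we need only compare these elements under each $\spe_\pi$.

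Let $S$ be the block of $\pi$ that contains $q_0$. Put $\lambda_S=\sum_{p_j\in S}\omega_{k_j}$ and $\sL=\prod_{q_i\in S,\,i\geq1}\sL_{P_i}$, and write $\eps,\kappa$ for $\eps_S,\kappa_S$. We have $\spe_\pi\Delta_J=\eps^{|J|}$ if $p_j\in S$ for all $j\in J$, and $\spe_\pi\Delta_J=0$ otherwise. Hence the other blocks contribute the same factor to both sides. By \eqref{eqn:numbers}, the block $S$ contributes $\ev(\sL\,\sL_P\,y^{\lambda_S})$ on the left. On the right it contributes
\[
\ev\Big(\sL\sum_{\beta,\gamma}s^P_{\beta\gamma}(\eps,\kappa)\,\eps^{|\gamma|}\,\gamma!\binom{\lambda_S}{\gamma}\,y^{\lambda_S-\gamma+\beta}\Big),
\]
where the product of binomial coefficients $\binom{\lambda_S}{\gamma}$ counts the sets $J$ in this block with $\gamma_J=\gamma$. Since
\[
(\eps\partial_y)^\gamma y^{\lambda_S}=\eps^{|\gamma|}\,\gamma!\binom{\lambda_S}{\gamma}\,y^{\lambda_S-\gamma},
\]
the two contributions are equal by \eqref{eqn:expansion}.
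\end{proof}

Restricting the formula to the open stratum $W_\lambda^+\subset\cW_{\leq\lambda}$ shows that the terms with $\beta=\gamma$ add up to $\Theta(P(\E)|_{C_\lambda\times X}\smallsmile a)$. The terms with $\beta<\gamma$ are the off-diagonal entries.

\subsection{The case of $\PGL_n$}

Write $\fh=\{\xi_1+\cdots+\xi_n=0\}$. The elementary symmetric polynomial $e_k(\xi)$ gives the class $c_k=c_k(\E^*\otimes(\det\E)^{1/n})$. The dual torus is $\{z_1\cdots z_n=1\}$, and $y_k=e_k(z)$ with $y_0=y_n=1$. Put
\[
\vartheta_a=z_a\frac{\partial}{\partial z_a},\qquad\bar\vartheta_a=\vartheta_a-\frac1n\sum_b\vartheta_b,\qquad\rho_a=\frac{n+1}{2}-a .
\]
The eigenfunctions of the $\sL_P$ are the Jack polynomials, and the operators are those of Sekiguchi \cite[Ch.~VI, Secs.~3 and 10]{Mac95}:
\begin{equation}\label{eqn:sekiguchi}
\sum_{k=0}^nu^{n-k}\sL_{e_k}=\prod_{a<b}(z_a-z_b)^{-1}\sum_{w\in S_n}\operatorname{sgn}(w)\prod_az_a^{n-w(a)}\prod_a\big(u+\eps\bar\vartheta_a+\kappa\rho_{w(a)}\big).
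\end{equation}
Together with Theorem \ref{thm:main}, this gives the action of every Chern class. For the second one the answer is as follows.

\begin{corollary}\label{cor:chevalley}
For $a\in H^*(C_\lambda\times X)$,
\begin{multline*}
c_2\smallsmile\Theta(a)=\Theta\big(c_2|_{C_\lambda\times X}\smallsmile a\big)\\
+\sum_{1\leq i\leq k<n}\ \sum_{l=1}^{\min(i,n-k)}\frac{k-i+2l}{1+\delta_{ik}}\;\Theta\big((j_{\omega_{i-l}+\omega_{k+l}})_*\,j^*_{\omega_i+\omega_k}a\big).
\end{multline*}
Integrating over $X$ gives Corollary \ref{cor:chevalley-intro}.
\end{corollary}

\begin{proof}
The coweights $0,\omega_1,\ldots,\omega_{n-1}$ are minimal among dominant coweights. So by \eqref{eqn:triangular} the functions $1,y_1,\ldots,y_{n-1}$ are eigenfunctions of $\sL_{e_2}$, and the terms of \eqref{eqn:expansion} with $|\gamma|\leq1$ all have $\beta=\gamma$. Since $e_2=-\frac12\sum\xi_a^2$, the terms with $|\gamma|=2$ are
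\[
-\frac12\sum_{i,k}g_{ik}\,(\eps\partial_{y_i})(\eps\partial_{y_k}),\qquad g_{ik}=\sum_a(\vartheta_ay_i)(\vartheta_ay_k)-\frac{ik}{n}y_iy_k .
\]
Let $Z(s)=\prod_a(1+sz_a)=\sum_ky_ks^k$. Partial fractions give
\[
\sum_a\vartheta_aZ(s)\,\vartheta_aZ(t)=\frac{st}{t-s}\big(Z'(s)Z(t)-Z(s)Z'(t)\big).
\]
Comparing the coefficients of $s^it^k$ for $i\leq k$, we find
\[
g_{ik}=\frac{i(n-k)}{n}\,y_iy_k-\sum_{l=1}^{\min(i,n-k)}(k-i+2l)\,y_{i-l}\,y_{k+l}.
\]
The first term has $\beta=\gamma$, and the others give the stated sum by Theorem \ref{thm:main}.
\end{proof}

In rank $2$ the classes $P(\E)$ are polynomials in $c_2$. Corollary \ref{cor:chevalley} says that the off-diagonal part of $c_2$ is pullback along $(D,p)\mapsto(D+2p,p)$. This is the correspondence between the endpoints of the flow lines joining adjacent nonminimal critical sets in \cite{Wil24}. It therefore controls the tautological classes of degrees three and four as well as the class of degree two treated in \cite{Eng26}.

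\end{document}
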